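\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\V{\mathcal V}
\def\C{\mathbb C}
\def\bA{\mathbf A}
\def\bB{\mathbf B}
\def\bC{\mathbf C}
\def\sL{\mathsf L}
\def\sR{\mathsf R}
\def\lam{\lambda}
\def\ot{\otimes}
\def\tr{\operatorname{tr}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1. #2.}}

\begin{document}
\title[Isomorphisms with respect to arbitrary products]
{On isomorphisms of standard operator algebras with respect to
arbitrary products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 47B49; Secondary: 47L10, 16R99}

\begin{abstract}
Let $p$ be any nonzero multihomogeneous polynomial in at least two
noncommuting variables. We show that every bijection between standard
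operator algebras on infinite dimensional Banach spaces which preserves
$p$ coincides, on the values of $p$, with a scalar multiple of a linear
or conjugate-linear isomorphism or antiisomorphism. Neither additivity
nor continuity is assumed, and $p$ need not be linear in any variable.
A corresponding result holds for all sufficiently large matrix algebras.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Martindale \cite{Martindale}, the addition of a prime
ring with a nontrivial idempotent can be recovered from its
multiplication. \v Semrl \cite{Semrl} deduced that the multiplicative
bijections between standard operator algebras on infinite dimensional
Banach spaces are spatial. Moln\'ar \cite{Molnar} found that the triple
product $ABA$ already has this effect, up to a sign and the passage to
adjoints. The purpose of this paper is to show that the phenomenon does
not depend on the product chosen.

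Many particular products have been examined since then. Moln\'ar's
theorem was extended by Lu \cite{Lu2}, and Li and Jing \cite{LiJing}
proved its additive part for 2-torsion free prime rings with a
nontrivial idempotent. For injective maps on matrix rings see
\cite{LesnjakSze, GogicTomasevic}. The Jordan product was treated in
\cite{Molnar2, Lu1}. The Lie product, for which additivity holds only
modulo the center, was treated in \cite{BaiDuHou}. Each of these papers
uses identities peculiar to its product, and each of these products is
linear in at least one variable.

General polynomials have been studied in the multilinear case. Beidar
and Fong \cite{BeidarFong} used functional identities to describe the
bijections of prime rings that preserve a multilinear polynomial, but
they assume additivity (see also \cite{Bresar}). Maps preserving the
zeros of a multilinear polynomial were studied by Guterman and Kuzma
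\cite{GutermanKuzma} on matrix algebras, and in \cite{ABSV} under the
assumption of linearity.

By a \emph{product} we mean a nonzero polynomial $p(\xi_1,\dots,\xi_n)$
in $n\geq 2$ noncommuting variables which is homogeneous of some degree
$d_i\geq 1$ in each $\xi_i$. Thus $p$ is an arbitrary nontrivial linear
combination of rearrangements of a word. Besides the products above and
all multilinear polynomials, this includes
\[
A^2B^2,\qquad ABAB,\qquad (AB-BA)^2,\qquad A^2B^3+iBAB^2A .
\]
For every product we determine all bijections $\phi$ between standard
operator algebras on spaces of infinite or sufficiently large finite
dimension which satisfy
\begin{equation}\label{E:main}
\phi(p(A_1,\dots,A_n))=p(\phi(A_1),\dots,\phi(A_n)).
\end{equation}

The usual tools are not available here. A product may vanish whenever
one of its arguments is an idempotent or has rank one, and Martindale's
argument needs a variable in which the product is additive. We show
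instead that suitable iterates of $p$, with finite rank parameters, can
imitate arbitrary linear maps on a tensor power of the algebra taken
modulo the finite rank operators. This forces $\phi\circ p$ to be a
polynomial map up to a field automorphism, and the problem can then be
linearized.

\section{The Result}

Let us first fix the notation. For a complex Banach space $X$ we write
$X^*$ for its dual, $B(X)$ for the algebra of bounded linear operators
on $X$, and $A^*$ for the Banach space adjoint of $A$. A \emph{standard
operator algebra} on $X$ is a subalgebra of $B(X)$, not necessarily
closed or unital, containing all bounded finite rank operators. The
operator $z\mapsto f(z)x$ is denoted by $x\ot f$. Operators $A,B$ are
\emph{orthogonal} if $AB=BA=0$.

Let $p$ be a product, and let $d=d_1+\dots+d_n$ be its degree. A
\emph{value} of $p$ on $\A$ is an element $p(A_1,\dots,A_n)$ with all
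$A_i\in\A$. We write $p_i(A;\bB)$ for $p$ evaluated with $A$ in the
$i$th place and the entries of the $(n-1)$-tuple $\bB$ in the other
places. For $A,A'\in B(X)$ we write $A\sim A'$ if $p$ cannot tell them
apart, that is, if
\[
p_i(A;\bB)=p_i(A';\bB)\qquad (1\leq i\leq n,\ \bB\in B(X)^{n-1}).
\]

\begin{theorem}
For every $d$ there is an integer $m_0(d)>d$ with the following
property. Let $p$ be a product of degree $d$, let $X,Y$ be complex
Banach spaces with $\dim X\geq m_0(d)$, and let $\A\subset B(X)$,
$\B\subset B(Y)$ be standard operator algebras. If $\phi:\A\to\B$ is a
bijection satisfying \eqref{E:main}, then there is a bijection
$\Theta:B(X)\to B(Y)$ satisfying \eqref{E:main} such that
\begin{equation}\label{E:concl}
\begin{aligned}
\phi(A)&=\Theta(A)&&\text{for every value $A$ of $p$ on $\A$},\\
\phi(A)&\sim\Theta(A)&&\text{for every $A\in\A$}.
\end{aligned}
\end{equation}
If $X$ is infinite dimensional, then for some nonzero $c\in\C$ either
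\begin{itemize}
\item[(i)] $\Theta(A)=cTAT^{-1}$ with a bounded linear or
conjugate-linear bijection $T:X\to Y$, or
\item[(ii)] $\Theta(A)=cTA^*T^{-1}$ with a bounded linear or
conjugate-linear bijection $T:X^*\to Y$.
\end{itemize}
If $X$ is finite dimensional, then $\dim Y=\dim X$. In terms of
matrices, there are then a nonzero $c\in\C$, an invertible matrix $T$
and an automorphism $h$ of the field $\C$, acting entrywise, such that
either
\begin{itemize}
\item[(iii)] $\Theta(A)=cTh(A)T^{-1}$, or
\item[(iv)] $\Theta(A)=cTh(A)^tT^{-1}$.
\end{itemize}
\end{theorem}

\begin{remark}
This description is complete. Every bijection $\phi$ related to such a
$\Theta$ by \eqref{E:concl} clearly satisfies \eqref{E:main}. To see
which $\Theta$ occur, let $p^h$ be obtained by applying $h$ to the
coefficients of $p$, where in (i) and (ii) $h$ is the identity or the
conjugation according as $T$ is linear or conjugate-linear. Let
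$p^{\rm rev}$ be obtained by reading the monomials backwards. Then
\eqref{E:main} holds for $\Theta$ exactly when $p^h=c^{d-1}p$ in the
cases (i), (iii), and $p^h=c^{d-1}p^{\rm rev}$ in the cases (ii), (iv).

If every element of $\A$ is a value, then $\phi=\Theta$ is additive. In
general, however, $\sim$ cannot be replaced by equality. The unilateral
shift $S$ on $\ell^2$ has no square root. Hence the bijection of
$B(\ell^2)$ which interchanges $S$ and $-S$ and fixes everything else
preserves $ABAB$.
\end{remark}

When there is a linear variable, the ambiguity is at most a scalar.

\begin{corollary}
In the situation of the theorem, suppose that $d_i=1$ for some $i$. Then
$\phi(A)=\Theta(A)+\gamma(A)I$ for all $A\in\A$, where $\gamma:\A\to\C$
vanishes on the values of $p$. If, moreover, the substitution $\xi_i=1$
does not turn $p$ into the zero polynomial, then $\phi=\Theta$ on $\A$.
\end{corollary}

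\begin{proof}[Proof of the theorem]
Most of the argument is algebraic. It will be applied to an
ultraproduct in the last step.

Let $K$ be an algebraically closed field of characteristic $0$. A
\emph{dual pair} $(X,X')$ consists of a vector space $X$ over $K$ and a
space $X'$ of linear functionals separating its points. Let $L(X)$ be
the algebra of linear operators $A$ on $X$ with $A^*X'\subset X'$. Its
finite rank elements form the ideal $F(X)$ spanned by the $x\ot f$ with
$x\in X$, $f\in X'$. The rank-1 nilpotents span the space $F_0(X)$ of
elements of trace zero. Call an algebra $\A$ with
$F(X)\subset\A\subset L(X)$ \emph{large} if some element of $\A$ is
transcendental over $K$ modulo $F(X)$. In that case $X$ is infinite
dimensional. Steps 1--9 prove the following.

\begin{claim}
Let $\A\subset L(X)$ and $\B\subset L(Y)$ be large. Let $p,q$ be
products over $K$ with the same degrees $d_1,\dots,d_n$, and let
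$\phi:\A\to\B$ be a bijection with
\begin{equation}\label{E:pq}
\phi(p(A_1,\dots,A_n))=q(\phi(A_1),\dots,\phi(A_n)).
\end{equation}
Then, possibly after replacing $(Y,Y')$, $\phi(A)$, $q$ by $(Y',Y)$,
$\phi(A)^*$, $q^{\rm rev}$, there are an automorphism $h$ of $K$, a
scalar $c\neq0$ and $h$-semilinear bijections $T:X\to Y$, $T':X'\to Y'$
with
\begin{equation}\label{E:pair}
(T'f)(Tx)=c\,h(f(x))\qquad(x\in X,\ f\in X')
\end{equation}
such that $\Theta(A)=cTAT^{-1}$ satisfies \eqref{E:pq} on $L(X)$ and
\eqref{E:concl} holds. Here $\sim$ refers to $q$ and $L(Y)$.
\end{claim}

The hypotheses are symmetric, so whatever we prove for $\phi$ also holds
for $\phi^{-1}$. Taking $A_1=0$ and $A_2=\phi^{-1}(0)$ in \eqref{E:pq}
gives $\phi(0)=0$.

\step{1}{Some values of $p$}
A \emph{corner} is an algebra $PF(X)P$ with an idempotent $P\in F(X)$.
It is a full matrix algebra. Every finite subset of $F(X)$ lies in a
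corner, and there are corners of every size orthogonal to a given one.
Let $\V_X$ be the set of values of $p$ on $F(X)$, and let $\V_Y$ be the
set of values of $q$ on $F(Y)$. These sets are invariant under scalar
multiplication and under similarities.

Fix a monomial $w=\xi_{i_1}\cdots\xi_{i_d}$ which occurs in $p$ with a
coefficient $\alpha\neq0$. For a $d$-tuple $E=(E_1,\dots,E_d)$ of
operators, let $[E]$ be the $n$-tuple whose $i$th entry is
$\sum_{k:\,i_k=i}E_k$. Suppose that $\Psi$ is a map of $n$ operator
variables which is polynomial on finite dimensional subspaces and
homogeneous of degree $d_i$ in the $i$th variable. Its linearization
$\hat\Psi(E)$ is the coefficient of $s_1\cdots s_d$ in
$\Psi[s_1E_1,\dots,s_dE_d]$. This is a $d$-linear map, and
\[
\hat\Psi(A_{i_1},\dots,A_{i_d})=d_1!\cdots d_n!\,\Psi(A_1,\dots,A_n).
\]
In particular, $\hat p$ and $\hat q$ are multilinear polynomials, and
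$E_1\cdots E_d$ has coefficient $\alpha$ in $\hat p(E)$.

The \emph{graph} of a tuple $E$ of rank-1 operators has an arrow
$j\to k$ whenever $E_jE_k\neq0$. We call $E$ \emph{acyclic} if its graph
has no loops and no oriented cycles. A \emph{path} for a rank-1
nilpotent $x\ot f$ is a tuple
\[
E_k=u_{k-1}\ot g_k\quad(1\leq k\leq d),\qquad
u_0=x,\quad g_d=f,\quad g_j(u_k)=\delta_{jk}.
\]
This is the familiar staircase of the theory of polynomial identities.
A path is acyclic, and $p[E]=\hat p(E)=\alpha\,x\ot f$. So $\V_X$
contains all rank-1 nilpotents. We need three more observations.

(a) \emph{If $J_1,\dots,J_n$ are orthogonal to each other and to all of
$A_1,\dots,A_n$, then $p(A_1+J_1,\dots,A_n+J_n)=p(A_1,\dots,A_n)$.}
This holds because every monomial of $p$ contains at least two different
variables.

(b) \emph{If $A$ lies in a corner $M$, then $A+J\in\V_X$ for some
$J\in F(X)$ orthogonal to $M$. If $A$ is nilpotent, then $J$ can be
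chosen so that, for every $\varepsilon\neq0$, $A+\varepsilon J$ is a
value of $p$ on a nilpotent subalgebra of $F(X)$.}
To see this, identify $M$ with $M\ot e_{11}$ in a bigger corner
$M\ot M_d(K)$, and put
\[
E_1=\alpha^{-1}A\ot e_{12},\qquad E_k=1\ot e_{k,k+1}\ \ (1<k<d),\qquad
E_d=1\ot e_{d1}.
\]
Then $p[E]=A\ot\Delta$ with a diagonal matrix $\Delta$ whose first entry
is $1$. Take $J=A\ot(\Delta-e_{11})$. If $A$ is nilpotent, then the
$E_k$ generate a nilpotent algebra, and $J$ is carried to
$\varepsilon J$ by a similarity which fixes $M$ elementwise.

Applying (b) $n$ times, each time with a bigger corner, and then using
(a), we get
\begin{equation}\label{E:VV}
\V_X=p(\V_X,\dots,\V_X).
\end{equation}

(c) \emph{If $A_1,\dots,A_n\in L(X)$ and some $A_i$ has finite rank,
then $p(A_1,\dots,A_n)\in\V_X$.}
Indeed, take a corner $PF(X)P$ containing all words of length at most
$d$ in $A_1,\dots,A_n$ in which $A_i$ occurs. Replacing every $A_j$ by
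$PA_jP$ changes none of these words.

\step{2}{The key construction}
Choose $a\neq i_1$ and $b\neq i_d$ in $\{1,\dots,n\}$. With three
disjoint $(n-1)$-tuples $\eta,\eta',\eta''$ of new variables, put
\[
t=p_a\bigl(p_b(p_1(\xi;\eta);\eta');\eta''\bigr).
\]
This polynomial is homogeneous in each variable. Let $D\geq1$ be its
degree in $\xi$.

The \emph{skeleton} of a monomial is the word which remains when $\xi$
is deleted. The skeletons occurring in $p_1(\xi;\eta)$ are nonempty and
of equal length. Therefore the skeleton of a monomial in the expansion
of $t$ determines the monomials of $p$ used at the two outer levels and
the skeletons used at the inner level. Use $w$ throughout the outer
levels, and one fixed skeleton occurring in $p_1(\xi;\eta)$ throughout
the inner level. Let $\zeta_0\cdots\zeta_m$ be the resulting skeleton.
The part of $t$ with this skeleton is nonzero, since the free algebra
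has no zero divisors. By the choice of $a$ and $b$, none of its
monomials begins or ends with $\xi$. So it has the form
\[
\sum_{r_1+\dots+r_m=D}c_r\,
\zeta_0\xi^{r_1}\zeta_1\cdots\xi^{r_m}\zeta_m .
\]
Let $\mathcal T$ be the $m$th tensor power of $L(X)/F(X)$. Denoting
cosets by a bar, define
\[
\tau(A)=\sum_r c_r\,\bar A^{r_1}\ot\cdots\ot\bar A^{r_m}\in\mathcal T
\qquad(A\in\A).
\]

Let $H:\mathcal T\to F(X)$ be any linear map, let $\mathcal S\subset\A$
be finite, and let $\bB\in F(X)^{n-1}$. We assert that there is a tuple
$\bC$ of finite rank operators, to be substituted for
$\eta,\eta',\eta''$, such that
\begin{equation}\label{E:key}
p_i(t(A;\bC);\bB)=p_i(H\tau(A);\bB)\qquad
(A\in\mathcal S,\ 1\leq i\leq n).
\end{equation}
Let $\mathcal E$ be the span of the $A^r$ with $A\in\mathcal S$ and
$0\leq r\leq D$. As $\mathcal E$ is finite dimensional, we have a finite
expansion
\[
H(\bar S_1\ot\cdots\ot\bar S_m)=
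\sum_\nu\ell_{\nu1}(S_1)\cdots\ell_{\nu m}(S_m)\,x_\nu\ot f_\nu
\qquad(S_k\in\mathcal E)
\]
with linear functionals $\ell_{\nu k}$ on $\mathcal E$ which vanish on
$\mathcal E\cap F(X)$. Take a corner $PF(X)P$ containing the entries of
$\bB$ and the rank-1 operators $x_\nu\ot f_\nu$.

We use Amitsur's lemma \cite{Amitsur}: if no nontrivial linear
combination of the linear maps $S_1,\dots,S_l$ has finite rank, and $W$
is a finite dimensional subspace of their target, then for some $u$ the
vectors $S_1u,\dots,S_lu$ are linearly independent modulo $W$. Let
$S_1,\dots,S_l$ be a basis of $\mathcal E$ modulo $\mathcal E\cap F(X)$.
The common kernel of $\mathcal E\cap F(X)$ and $P\mathcal E$ has finite
codimension. Applying the lemma repeatedly on this kernel, we find in it
vectors $u_{\nu k}$ $(1\leq k\leq m)$ such that all the vectors
$S_ju_{\nu k}$ are linearly independent modulo the span of
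$\mathcal EPX$. Hence there are $g_{\nu k}\in X'$ such that, for all
$S\in\mathcal E$,
\[
g_{\nu k}(Su_{\mu j})=\delta_{\nu\mu}\delta_{kj}\,\ell_{\nu k}(S),
\qquad PSu_{\nu k}=0,\qquad g_{\nu k}\circ SP=0.
\]
Put
\[
R_0=\sum_\nu x_\nu\ot g_{\nu1},\quad
R_k=\sum_\nu u_{\nu k}\ot g_{\nu,k+1}\ \ (0<k<m),\quad
R_m=\sum_\nu u_{\nu m}\ot f_\nu .
\]
Then $R_k\mathcal ER_j=0$ unless $j\equiv k+1\pmod{m+1}$. Define $\bC$
by substituting $\sum_{k:\,\zeta_k=\zeta}R_k$ for each variable
$\zeta\neq\xi$. For $A\in\mathcal S$, the operator $t(A;\bC)$ is then a
linear combination of terms
\[
A^{r_0}R_kA^{r_1}R_{k+1}\cdots R_{k+m}A^{r_{m+1}},
\]
where the indices of the $R$'s are read modulo $m+1$. The terms with
$k=0$ come from the monomials with skeleton $\zeta_0\cdots\zeta_m$, and
they add up to $H\tau(A)\in PF(X)P$. The other terms are orthogonal to
$P$. Now \eqref{E:key} follows from (a).

Let $t'$ be built from $q$ as $t$ was built from $p$, and put
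\[
\Phi(Z)=\phi\bigl(p_i(H\tau(\phi^{-1}(Z));\bB)\bigr)\qquad(Z\in\B).
\]
By \eqref{E:key} we have $\Phi(Z)=q_i(t'(Z;\phi(\bC));\phi(\bB))$ for
$Z\in\phi(\mathcal S)$. Thus on every finite subset of $\B$ the map
$\Phi$ agrees with some homogeneous polynomial map of degree $Dd_i$.
Consequently, for all $H$, $i$ and $\bB$,
\begin{equation}\label{E:Phi}
\Phi(\lam Z)=\lam^{Dd_i}\Phi(Z),\quad\text{and $\Phi$ is a polynomial
on every line in $\B$.}
\end{equation}

Let $A_0\in\A$ be transcendental modulo $F(X)$. Then $\tau(A_0)$ and
$\tau(A_0^2)$ are nonzero and homogeneous of degrees $D$ and $2D$ in the
polynomial algebra $K[\bar A_0]^{\ot m}$, so they are linearly
independent. We fix linear functionals $\ell_0,\ell_1$ on $\mathcal T$
dual to them, and put $Z_0=\phi(A_0)$, $Z_1=\phi(A_0^2)$.

\step{3}{The action on scalars}
We first show that the set
\[
\mathcal J=\{V\in\V_X:\phi(V)\in\V_Y\}
\]
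is contained in no corner, so that its span is infinite dimensional.
Let $M$ be a corner. Using a path, (a) and (b), choose
$A_2,\dots,A_n\in F(X)$ orthogonal to $M$ and $B_1,\dots,B_n\in F(X)$
with $p(p(B_1,\dots,B_n),A_2,\dots,A_n)\neq0$. Then
\[
q\bigl(q(\phi(B_1),\dots,\phi(B_n)),\phi(A_2),\dots,\phi(A_n)\bigr)y
\neq0
\]
for some $y\in Y$. This remains true if $\phi(B_2)$ is replaced by an
operator $Z\in F(Y)$ which agrees with it on a sufficiently big finite
dimensional subspace. By (c), applied on both sides,
$V=p(B_1,\phi^{-1}(Z),B_3,\dots,B_n)$ belongs to $\mathcal J$. Since
$p(V,A_2,\dots,A_n)\neq0$, we have $V\notin M$.

Now let $V=p_1(A;\bB)$, with finite rank arguments, be any element of
$\V_X$. Take $H=\ell_0(\cdot)A$ and $Z=Z_0$ in \eqref{E:Phi}. This gives
\[
\phi(\chi(\lam)^{d_1}V)=\lam^{Dd_1}\phi(V),\qquad\text{where }
\chi(\lam)=\ell_0\tau(\phi^{-1}(\lam Z_0)).
\]
Every scalar is a $Dd_1$th power. Hence there is a function
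$\sigma:K\to K$ with $\phi(\sigma(\lam)V)=\lam\phi(V)$ for all
$V\in\V_X$. It is unique, injective and multiplicative. If $\sigma'$ is
the corresponding function for $\phi^{-1}$, then testing on a nonzero
element of $\mathcal J$ gives $\sigma(\sigma'(\mu))=\mu$. So $\sigma$ is
bijective, and $h=\sigma^{-1}$ satisfies
\begin{equation}\label{E:h}
\phi(\mu V)=h(\mu)\phi(V)\qquad(\mu\in K,\ V\in\V_X).
\end{equation}

\step{4}{The map $\phi\circ p$ is polynomial}
Put $Z_\lam=(1-\lam)Z_0+\lam Z_1$ and
\[
a_j(\lam)=h\bigl(\ell_j\tau(\phi^{-1}(Z_\lam))\bigr)\qquad(j=0,1).
\]
Thus $a_0(0)=a_1(1)=1$ and $a_0(1)=0$. For an index $i$ and finite rank
$A,A',\bB$, consider
\[
G(s,s')=\phi\bigl(p_i(\sigma(s)A+\sigma(s')A';\bB)\bigr).
\]
By \eqref{E:h}, $G$ is homogeneous of degree $d_i$. By \eqref{E:Phi}
with $H=\sigma(r)\ell_0(\cdot)A+\ell_1(\cdot)A'$, the function
$G(ra_0(\lam),a_1(\lam))$ is a polynomial in $\lam$ for every $r\in K$.

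Taking $A'=0$ or $A=0$, we see that $a_0^{d_i}$ and $a_1^{d_i}$ are
nonzero polynomials. Next take a path $E$ and $i=i_1$. Let $A''$ be the
$i$th entry of $[E]$, and let $\bB$ consist of the other entries. For
$A=E_1$ and $A'=A''-E_1$ we have $G(s,s')=s(s')^{d_i-1}\phi(p[E])$, so
$a_0a_1^{d_i-1}$ is a polynomial for this $i$. It follows that on the
cofinite set $\Omega=\{\lam:a_1(\lam)\neq0\}$ the quotient $R=a_0/a_1$
is a rational function without poles. It is nonconstant, and $R(1)=0$.

Return to arbitrary $i,A,A',\bB$. For every $r$, the function
$G(rR(\lam),1)$ is rational and without poles on $\Omega$. For $r=1$ it
is constant on the fibres of $R$. Averaging over the fibres, that is,
taking the normalized trace from $K(\lam)$ to $K(R)$, shows that it is a
rational function of $R$. So there is a vector valued rational function
$\rho$ with $G(s,1)=\rho(s)$ for all but finitely many $s$. For each
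$r\neq0$ the rational functions $G(rR(\lam),1)$ and $\rho(rR(\lam))$
must then coincide. Hence $\rho$ is regular and equal to $G(\cdot,1)$ at
every point $rR(\lam)$ with $r\neq0$, $\lam\in\Omega$. These points fill
$K$, so $G(s,1)$ is a polynomial in $s$. Interchanging $A$ and $A'$, the
same is true of $G(1,s)$. By homogeneity, both have degree at most
$d_i$.

Use the path once more, now with $A=E_1$ and $A'=A''$. Then
$G(s,1)=h(\sigma(s)+1)\phi(p[E])$. Thus $h(\sigma(s)+1)$ is an injective
polynomial, and so it has degree one. It equals $1$ at $s=0$ and $0$ at
$s=h(-1)=-1$, hence it is $s+1$. As $h$ is multiplicative, this shows
that $h$ is an automorphism of $K$.

Redefine the multiplication by scalars in $Y$ as $\mu\cdot y=h(\mu)y$,
and replace each $g\in Y'$ by $h^{-1}\circ g$. The only effect on our
hypotheses is to change the coefficients of $q$. So from now on we
assume that $h$ is the identity. The map
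\[
\Psi=\phi\circ p:F(X)^n\to\B
\]
is then a polynomial of degree at most $d_i$ along every line in the
$i$th variable. By interpolation it is polynomial on finite dimensional
subspaces, and by \eqref{E:h} it is homogeneous of degree $d_i$ in the
$i$th variable.

\step{5}{A linear map}
Let $E$ be acyclic. No factor can be repeated in a nonzero product of
the $E_k$, so $p[s_1E_1,\dots,s_dE_d]=s_1\cdots s_d\,\hat p(E)$.
Therefore
\begin{equation}\label{E:acyc}
\hat\Psi(E)=\phi(\hat p(E)).
\end{equation}
At most one ordering of $E_1,\dots,E_d$ has a nonzero product, so
$\hat p(E)$ is zero or a rank-1 nilpotent.

Finitely many rank-1 nilpotents $x_j\ot f_j$ have paths with common
$u_k,g_k$ $(1\leq k<d)$. For these,
\[
\alpha\,\phi(x_j\ot f_j)=
\hat\Psi(x_j\ot g_1,E_2,\dots,E_{d-1},u_{d-1}\ot f_j),
\]
and the right-hand side is bilinear in $(x_j,f_j)$. So $\phi$ respects
all linear relations among rank-1 nilpotents. Hence there is a linear
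map $\Lambda:F(X)\to\B$ which agrees with $\phi$ on them. It is unique
on $F_0(X)$, and we are free to choose its extension to $F(X)$.

Put $\Gamma=\Psi-\Lambda\circ p$. By \eqref{E:acyc}, $\hat\Gamma$
vanishes on acyclic tuples. Let $\bA=(A_1,\dots,A_n)$ generate a
nilpotent subalgebra of $F(X)$. The $A_i$ are simultaneously strictly
upper triangular in some corner, and every tuple of strictly upper
triangular matrix units is acyclic. Hence $\Gamma(\bA)=0$. In other
words,
\begin{equation}\label{E:nil}
\phi=\Lambda\quad\text{on the values of $p$ on nilpotent subalgebras of
$F(X)$.}
\end{equation}
For the same $\bA$, choose $J_1,\dots,J_n$ by (b) so that (a) applies.
For $\varepsilon\neq0$, \eqref{E:pq} and \eqref{E:nil} give
\[
\Lambda p(\bA)=q(\Lambda A_1+\varepsilon\Lambda J_1,\dots,
\Lambda A_n+\varepsilon\Lambda J_n).
\]
This polynomial identity in $\varepsilon$ persists at $\varepsilon=0$.
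An acyclic tuple generates a nilpotent algebra, so linearization yields
\begin{equation}\label{E:hom}
\Lambda\hat p(E_1,\dots,E_d)=\hat q(\Lambda E_1,\dots,\Lambda E_d)
\qquad(E\text{ acyclic}).
\end{equation}

\step{6}{The difference between $\phi$ and $\Lambda$}
Define $\kappa(V)=\phi(V)-\Lambda V$ for $V\in\V_X$, so that
$\Gamma=\kappa\circ p$. We show that
\begin{equation}\label{E:kappa}
\text{$\kappa$ is similarity invariant, and its range has finite
dimensional span.}
\end{equation}
For this it suffices to find constants $C_\pi\in\B$, indexed by the
cyclic orderings $\pi$ of $1,\dots,d$, with
\begin{equation}\label{E:trace}
\hat\Gamma(E)=\sum_\pi\tr(E_{\pi(1)}\cdots E_{\pi(d)})\,C_\pi .
\end{equation}

By multilinearity we need only consider tuples $E_k=x_k\ot f_k$, and we
can make further reductions. Writing $x_k=(x_k+v_k)-v_k$ with new
independent vectors $v_k$, we may assume that the $x_k$ are linearly
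independent. Expand each $f_j$ into functionals dual to the $x_k$ and a
functional killing all of them. We may then assume that each $f_j$ is
nonzero on at most one $x_k$. Adding and subtracting new functionals
which kill all $x_k$, we make the $f_j$ linearly independent without
changing the graph. Finally, write $x_k=\sum_jf_j(x_k)z_j+z_k'$, where
the $z_j$ are dual to the $f_j$ and $z_k'$ is killed by all $f_j$. This
expansion creates no new arrows. So we may assume that at most one arrow
enters, and at most one leaves, each vertex.

Suppose that the graph is disconnected, and take a component with $l$
vertices, $0<l<d$. Multiply the corresponding $s_k$ by a primitive $d$th
root of unity $\omega$. This does not change $p[s_1E_1,\dots,s_dE_d]$,
hence it does not change $\Gamma[s_1E_1,\dots,s_dE_d]$. Therefore
$\hat\Gamma(E)=\omega^l\hat\Gamma(E)$, and $\hat\Gamma(E)=0$. We know
that $\hat\Gamma(E)=0$ for acyclic $E$ as well. In both cases all traces
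in \eqref{E:trace} vanish.

There remains the case of a single cycle of length $d$, say in the order
$1,\dots,d$. Then $E_k=u_{k-1}\ot g_k$, with indices modulo $d$, and
$g_j(u_k)=0$ for $j\neq k$. Let one pair $(u_k,g_k)$ vary subject to
these conditions. Then $\hat\Gamma(E)$ is bilinear in it and vanishes
when $g_k(u_k)=0$, so it is proportional to $g_k(u_k)$. Any two
biorthogonal systems of length $d$ can be joined, one pair at a time,
through a third system orthogonal to both. Hence
\[
\hat\Gamma(E)=g_1(u_1)\cdots g_d(u_d)\,C=\tr(E_1\cdots E_d)\,C
\]
with a constant $C$. The traces belonging to the other cyclic orderings
vanish on $E$. This proves \eqref{E:trace}.

\step{7}{$\Lambda$ is invertible modulo finite rank maps}
Let
\[
\mathcal K=\{A\in F_0(X):\Lambda A\in F(Y)\}.
\]
By \eqref{E:kappa}, $\Lambda$ maps the infinite dimensional span of
$\mathcal J$ into the sum of $F(Y)$ and a finite dimensional space. So
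$\mathcal K$ contains some $A\neq0$. Take a corner $PF(X)P$ containing
$A$, and $u_1\in PX$ with $Au_1\neq0$. Choose rank-1 operators
$E_k=u_{k-1}\ot g_k$ $(2\leq k\leq d)$ with $g_j(u_k)=\delta_{jk}$,
$g_j\circ P=0$, and $Pu_k=0$ for $k\geq2$. The tuple $(N,E_2,\dots,E_d)$
is acyclic for every rank-1 nilpotent $N\in PF(X)P$, and $A$ is a sum of
such $N$. Hence \eqref{E:hom} holds for $(A,E_2,\dots,E_d)$. It shows
that the rank-1 nilpotent $Au_1\ot g_d$ lies in $\mathcal K$.

Let $x\ot f\in\mathcal K$ be a rank-1 nilpotent. It is the first member
of a path for any nilpotent $x\ot f'$ not proportional to it, and the
last member of a path for any such $x'\ot f$. By \eqref{E:hom}, these
operators lie in $\mathcal K$ too. Any two rank-1 nilpotents are linked
by a chain of rank-1 nilpotents
\begin{equation}\label{E:chain}
x\ot f,\quad x\ot g,\quad x'\ot g,\quad x'\ot f'.
\end{equation}
Therefore $\mathcal K=F_0(X)$, and we may assume that
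$\Lambda F(X)\subset F(Y)$.

Let $\Lambda':F(Y)\to F(X)$ and $\kappa'$ be the corresponding maps for
$\phi^{-1}$. Using a path, (a) and (b), write a rank-1 nilpotent $N$ as
$p(V_1,\dots,V_n)$, where \eqref{E:nil} applies to each $V_i$. Then
$\Lambda N=\phi(N)\in\V_Y$, so that
$N=\Lambda'\Lambda N+\kappa'(\Lambda N)$. By \eqref{E:kappa}, the map
$\Lambda'\Lambda-\mathrm{id}$ has finite rank. By symmetry, so has
$\Lambda\Lambda'-\mathrm{id}$.

\step{8}{The form of $\Lambda$}
Let $\mathcal Q_X$ be the algebra of all linear maps $F(X)\to F(X)$
modulo those of finite rank. By Step 7, $S\mapsto\Lambda S\Lambda'$
induces an algebra isomorphism $\iota:\mathcal Q_X\to\mathcal Q_Y$. For
$A\in F(X)$, let $\sL_A,\sR_A\in\mathcal Q_X$ be the classes of the left
and right multiplication by $A$. We have $\sL_A\sR_B=\sR_B\sL_A=0$.
Testing on the operators $u\ot f$ with $f\circ B=0$ shows that
$\sL_A+\sR_B=0$ forces $A=0$, and similarly it forces $B=0$. Thus
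\[
\mathcal D_X=\{\sL_A+\sR_B:A,B\in F(X)\}\cong F(X)\oplus F(X)^{\rm op}.
\]

We show that $\iota(\mathcal D_X)=\mathcal D_Y$. Write a rank-1
nilpotent as $N=E_1\cdots E_{d-1}$, where $E_1,\dots,E_{d-1}$ are the
first members of a path. Take a corner $PF(X)P$ containing them. The
tuple $(E_1,\dots,E_{d-1},A)$ is acyclic for every rank-1 nilpotent $A$
with $AP=0$ or $PA=0$, and these $A$ span a subspace of finite
codimension in $F(X)$. So, by \eqref{E:hom}, $\iota$ sends the class of
$\hat p(E_1,\dots,E_{d-1},\cdot)$ to the class of
$\hat q(\Lambda E_1,\dots,\Lambda E_{d-1},\cdot)$. The latter lies in
$\mathcal D_Y$. The former is $\alpha\sL_N+\beta\sR_N$, with a scalar
$\beta$ independent of $N$. Every rank-1 nilpotent is a product $NN'$ of
two others with $N'N=0$, and then
\[
(\alpha\sL_N+\beta\sR_N)(\alpha\sL_{N'}+\beta\sR_{N'})
=\alpha^2\sL_{NN'}.
\]
Since the rank-1 nilpotents generate $F(X)$, we get
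$\iota(\sL_A)\in\mathcal D_Y$ for all $A$. Using the first variable of
$\hat p$ instead of the last, we get $\iota(\sR_A)\in\mathcal D_Y$. The
reverse inclusion follows by symmetry.

The two summands of $\mathcal D_X$ are simple algebras, so $\iota$
carries them onto the two summands of $\mathcal D_Y$ in some order. The
passage to adjoints allowed in the Claim interchanges the latter. We may
thus assume that $\iota(\sL_A)=\sL_{\theta(A)}$ and
$\iota(\sR_A)=\sR_{\theta'(A)}$ with algebra isomorphisms
$\theta,\theta':F(X)\to F(Y)$. Every such isomorphism is induced by an
isomorphism of the dual pairs \cite[Chapter IV]{Jacobson}. So
$\theta(A)=TAT^{-1}$ and $\theta'(A)^*=T'A^*(T')^{-1}$ with linear
bijections $T:X\to Y$ and $T':X'\to Y'$. Applying this to a rank-1
idempotent $A$ with $Ax=x$, or with $f\circ A=f$, we obtain:
\begin{itemize}
\item[(d)] for each $x$, we have $\Lambda(x\ot f)\in Tx\ot Y'$ for all
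$f$ in a subspace of finite codimension in $X'$;
\item[(e)] for each $f$, we have $\Lambda(x\ot f)\in Y\ot T'f$ for all
$x$ in a subspace of finite codimension in $X$.
\end{itemize}

Let $x\ot f$ be a rank-1 nilpotent, and let $y'\in Y'$ kill $Tx$. We
construct a path for $x\ot f$ by choosing the pairs $(u_k,g_k)$,
$1\leq k<d$, one after the other. Besides the relations defining a path,
we require
\[
\Lambda(u_{k-1}\ot g_k)\in Tu_{k-1}\ot Y',\qquad y'(Tu_k)=0,\qquad
y'\circ\Lambda(u_{d-1}\ot f)=0.
\]
By (d) and (e), all conditions other than $g_k(u_k)=1$ hold when $u_k$
and $g_k$ lie in suitable subspaces of finite codimension. Two such
subspaces never annihilate each other, so the choice is possible. Now
$y'\circ\Lambda E_k=0$ for all $k$, and \eqref{E:hom} gives
$y'\circ\Lambda(x\ot f)=0$. Thus $\Lambda(x\ot f)\in Tx\ot Y'$. The dual
argument gives $\Lambda(x\ot f)\in Y\ot T'f$.

So $\Lambda(x\ot f)=\phi(x\ot f)$ is a nonzero multiple of $Tx\ot T'f$.
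By linearity, the factor does not change when only one of $x,f$ is
varied. By \eqref{E:chain} it is a constant, which we absorb in $T'$.
Hence
\begin{equation}\label{E:rank1}
\phi(x\ot f)=\Lambda(x\ot f)=Tx\ot T'f\qquad(f(x)=0).
\end{equation}

Next consider a path which also satisfies $(T'g_j)(Tu_k)=0$ for distinct
$j,k\in\{1,\dots,d-1\}$. The operators $Tu_k\ot T'g_j$ are linearly
independent. Comparing the coefficients of $Tu_0\ot T'g_d$ in
\eqref{E:hom}, we find
\[
\alpha=\alpha'\prod_{k=1}^{d-1}(T'g_k)(Tu_k),
\]
where $\alpha'$ is the coefficient of $w$ in $q$. Given two candidates
for $(u_1,g_1)$, each with $g_1(u_1)=1$, the other vectors and
functionals can be chosen to serve both. Hence $(T'g)(Tu)$ has the same
nonzero value $c$ whenever $g(u)=1$, and \eqref{E:pair} follows by
bilinearity.

Consequently $\Theta(A)=cTAT^{-1}$ maps $L(X)$ onto $L(Y)$ and agrees
with $\Lambda$ on $F_0(X)$. Applying \eqref{E:hom} to all permutations
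of a path, we see that $p=c^{d-1}q$. So $\Theta$ satisfies \eqref{E:pq}.

\step{9}{End of the proof of the Claim}
Replacing $\phi$ by $\Theta^{-1}\circ\phi$, we may assume that the two
dual pairs coincide, that $q=p$, and that $\Lambda$ is the identity of
$F(X)$. For $V_1,\dots,V_n\in\V_X$ and $V=p(V_1,\dots,V_n)$ we then have
\begin{equation}\label{E:last}
V+\kappa(V)=p(V_1+\kappa(V_1),\dots,V_n+\kappa(V_n)).
\end{equation}
Fix $x\in X$. Let $U$ be spanned by $x$ and its images under the words
of length at most $d$ in the $\kappa(V_i)$. After a simultaneous
similarity, all $V_i$ vanish on $U$. By \eqref{E:kappa}, this similarity
changes neither $\kappa(V)$ nor the $\kappa(V_i)$. Applying
\eqref{E:last} to $x$, and then letting $x$ vary, we get
\[
\kappa(V)=p(\kappa(V_1),\dots,\kappa(V_n)).
\]
The right-hand side does not change when the $V_i$ are replaced,
separately, by similar operators. If we make them mutually orthogonal,
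the left-hand side becomes $\kappa(0)=0$. In view of \eqref{E:VV},
$\kappa=0$. So $\phi$ is the identity on $\V_X$.

Let $A\in\A$ and $\bB\in\V_X^{n-1}$. By (c),
\[
p_i(\phi(A);\bB)=\phi(p_i(A;\bB))=p_i(A;\bB).
\]
By (b), every element of $L(X)$ agrees on any given finite dimensional
subspace with some element of $\V_X$. Evaluating at one vector at a
time, we conclude that $p_i(\phi(A);\bB)=p_i(A;\bB)$ for all
$\bB\in L(X)^{n-1}$. Thus $\phi(A)\sim A$. Changing one argument at a
time in \eqref{E:pq}, we see that $\phi$ fixes every value of $p$ on
$\A$. The Claim is proved.

\step{10}{Back to Banach spaces}
Suppose that for some $d$ no $m_0(d)$ exists. Then there are
counterexamples $p_\nu,X_\nu,Y_\nu,\A_\nu,\B_\nu,\phi_\nu$ with
$\dim X_\nu\geq\nu$, and we may assume that the degrees $d_1,\dots,d_n$
do not depend on $\nu$. Take algebraic ultraproducts along a free
ultrafilter on the positive integers. We obtain an algebraically closed
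field $K$ of characteristic $0$, and dual pairs $(X,X')$, $(Y,Y')$
coming from $(X_\nu,X_\nu^*)$, $(Y_\nu,Y_\nu^*)$. We also obtain a
product $p$ over $K$, algebras $\A\supset F(X)$, $\B\supset F(Y)$, and a
bijection $\phi:\A\to\B$ satisfying \eqref{E:pq} with $q=p$.

The algebra $\A$ is large. Indeed, a sequence of finite rank operators
whose number of distinct eigenvalues tends to infinity defines an
element which is transcendental modulo $F(X)$. For the same reason $\B$
is large, once we know that $Y$ is infinite dimensional. To check this,
choose mutually orthogonal corners $M_1,M_2,\dots$ in $F(X)$, and
$A_j,\bB_j$ in $M_j$ with $p_1(A_j;\bB_j)\neq0$. The sets
\[
\{Z\in\B:p_1(Z;\phi(\bB_j))=0\text{ for all }j\leq k\}
\qquad(k=1,2,\dots)
\]
decrease strictly. If $\dim Y<\infty$, this contradicts Hilbert's basis
theorem.

So the Claim applies. The maps $h,T,T'$ are first order definable from
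$\phi$ with parameters. Indeed, \eqref{E:h} defines $h$, and the formula
$\phi(x\ot f)=Tx\ot T'f$ for $f(x)=0$ defines $T$ and $T'$ on
hyperplanes, so that one more value of each determines them. By
\L o\'s's theorem, they come from maps $h_\nu,T_\nu,T'_\nu$. For almost
all $\nu$, these are an automorphism of $\C$ and two $h_\nu$-semilinear
bijections satisfying \eqref{E:pair} with some $c_\nu\neq0$. Here either
$T_\nu:X_\nu\to Y_\nu$ and $T'_\nu:X_\nu^*\to Y_\nu^*$, or the two
targets are interchanged. Accordingly, put
\[
\Theta_\nu(A)=c_\nu T_\nu AT_\nu^{-1}\qquad\text{or}\qquad
\Theta_\nu(A)=c_\nu T'_\nu A^*(T'_\nu)^{-1}.
\]
A linear operator on a Banach space is bounded if and only if its
algebraic adjoint leaves the dual space invariant. Hence $\Theta_\nu$ is
a bijection of $B(X_\nu)$ onto $B(Y_\nu)$. By \L o\'s's theorem again,
for almost all $\nu$ it satisfies \eqref{E:main} and \eqref{E:concl}.

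Fix such a $\nu$ and omit it from the notation. If $X$ is finite
dimensional, we have (iii) or (iv). Otherwise we use the argument of
Kakutani and Mackey \cite{KakutaniMackey}. Choose sequences $x_j\in X$,
$f_j\in X^*$ with $f_j(x_k)=\delta_{jk}$. If $h$ is discontinuous, there
are scalars $\lam_j$ with $\|\lam_jx_j\|\leq2^{-j}$ and
$|h(\lam_j)|\geq j\|T'f_j\|$. For $x=\sum_j\lam_jx_j$, \eqref{E:pair}
then gives $j|c|\leq\|Tx\|$ for all $j$, which is impossible. So $h$ is
the identity or the conjugation. By \eqref{E:pair}, $T$ and $T'$ have
closed graphs, and we have (i) or (ii). Thus we did not have a
counterexample, and the proof is complete.
\end{proof}

\begin{proof}[Proof of the corollary]
Put $Z=\phi(A)-\Theta(A)$. As $p$ is linear in $\xi_i$,
\eqref{E:concl} gives $p_i(Z;\bB)=0$ for all $\bB\in B(Y)^{n-1}$. Let
$\xi_i$ occupy the $r$th position in the monomial $w$. Given nonzero
$u\in Y$ and $g\in Y^*$ with $g(u)=0$, choose a biorthogonal system
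$(u_k,g_k)_{k=0}^d$ with $g_{r-1}=g$ and $u_r=u$. Put $E_r=Z$, and
$E_k=u_{k-1}\ot g_k$ for $k\neq r$. Then
\[
0=g_0(p[E]u_d)=\alpha\,g(Zu).
\]
So every nonzero vector is an eigenvector of $Z$, and $Z=\gamma(A)I$. If
$\gamma(A)\neq0$, then the polynomial obtained from $p$ by setting
$\xi_i=1$ vanishes on $B(Y)$. Its degree is less than $\dim Y$, so
evaluation on staircases shows that it is zero.
\end{proof}

\begin{remark}
A restriction on the dimension which grows with $d$ is unavoidable. By
the Amitsur--Levitzki theorem, the standard polynomial of degree $2k$
vanishes on $M_k(\C)$, so every bijection of $M_k(\C)$ fixing $0$
preserves it. Our proof gives no explicit value of $m_0(d)$. For
particular products, the papers quoted in the Introduction also cover
small dimensions.

The norms were used only at the end of Step 10. Passing to an ultrapower
as in that step, one sees that the Claim holds without the assumption of
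largeness, for all infinite dimensional dual pairs over an algebraically
closed field of characteristic $0$.
\end{remark}

We finish with two questions. Homogeneity was needed to control the
scalars, and we do not know whether the theorem extends to polynomials
such as $ABA+BAB$. Finite rank operators were needed throughout, and it
would be interesting to know whether every product determines a von
Neumann factor of type II or III in the same way.

\end{document}
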